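\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{hyperref}

\SetKw{KwLet}{let}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{hypothesis}[theorem]{Hypothesis}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Query-Competitive Spanning Trees with Vertex Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum spanning tree problem when the vertices are points with uncertain locations.
Each point lies in a given open area, and a query, which has a cost, reveals where it is.
The goal is to identify a minimum spanning tree while spending little on queries.
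The best query-competitive ratio of a deterministic algorithm has been known to be $4$ since 2008, and it has remained open whether randomization improves on this for general graphs.

We show that it does.
We give a randomized algorithm with query-competitive ratio $(9+\sqrt{33})/4 \approx 3.686$, for every graph, arbitrary query costs and any dimension.
For bipartite graphs, on which the deterministic ratio is still $4$, we obtain $2+\sqrt{2} \approx 3.414$.
The algorithm queries a random vertex cover of a forest, at a random moment, and then finishes with the local ratio technique.
The known lower bound for randomized algorithms is $5/2$, and the exact ratio remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Connecting a set of points by a shortest tree is a basic task in network design.
When the points are mobile devices, their locations are usually known only approximately.
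From the last reported position of a device and a bound on its speed we obtain an area that contains it, and we can ask the device for its current position, but this consumes energy and bandwidth.
Often a few positions suffice to determine the tree, and we would like to ask for not many more than those.

Erlebach {\em et al.}~\cite{erlebach08} formalized this as the minimum spanning tree (MST) problem with {\bf vertex uncertainty}.
We are given a graph and an area for each vertex, and the length of an edge is the distance between its ends.
A {\bf query} to a vertex reveals its location.
An algorithm makes queries one at a time, until some spanning tree is minimum no matter where the remaining vertices are.
It is {\bf $\alpha$-query-competitive} if its expected query cost is at most $\alpha$ times the cost of a cheapest set of queries that would have been sufficient.
The locations are fixed before the algorithm makes its random choices.
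In the companion model of {\bf edge uncertainty}, each edge has its own interval of possible lengths and is queried on its own.

For deterministic algorithms, the optimal ratio is $2$ with edge uncertainty and $4$ with vertex uncertainty~\cite{erlebach08}.
Megow, Mei{\ss}ner and Skutella~\cite{megow17} showed that randomization helps in the first model, by obtaining ratio $1 + 1/\sqrt{2}$.
The corresponding question for the second model has remained open.
Mathwieser and \c{C}ela~\cite{mathwieser24} proved a lower bound of $5/2$, and matched it for uniform costs when no two cycles share an uncertain vertex.
They also identified two obstacles to adapting the algorithm of~\cite{megow17}: a query gives only partial information on an edge, and it affects many edges at once.
To our knowledge, no ratio below $4$ was known for general graphs.

\paragraph{\bf Our contribution}
We answer the question by giving a randomized algorithm with ratio $(9+\sqrt{33})/4 < 3.687$.
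It works for all graphs and arbitrary query costs, and it runs in polynomial time given a procedure for comparing edges.
For bipartite graphs the ratio improves to $2 + \sqrt{2} < 3.415$.
Areas may overlap, subject to a mild general position hypothesis.
We do not determine the optimal randomized ratio, which now lies between $5/2$ and $3.687$.

Our algorithm resembles the treatment of sorting with arbitrary query costs by Halld\'orsson and de Lima~\cite{halldorsson21}.
They use the local ratio technique to deal with small sets of items in which some query is unavoidable, until the remaining dependencies form a forest, and they choose at random which side of a dependency to query in that forest.
We use their local ratio algorithm and a random choice on a forest, in the opposite order.
A comparison of two edges involves up to four vertices, which is why the local ratio technique alone gives ratio $4$.
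We prove that a single forest, which the algorithm can see in advance, is responsible for this: after a vertex cover of that forest is queried, sets of three vertices suffice for the rest of the execution, whatever the answers are.
Such a cover can be far more expensive than the optimum.
We show that, when this is a danger, we can afford to query a single vertex instead, and a linear program tells us with which probabilities to take each option.

\paragraph{\bf Related work}
The study of queries to uncertain data goes back to Kahan~\cite{kahan91}; see~\cite{erlebach15} for a survey.
Bruce {\em et al.}~\cite{bruce05} introduced witness sets, and used them for maximal points and convex hulls of uncertain points.
The local ratio technique is due to Bar-Yehuda and Even~\cite{baryehuda85}, and its randomized counterpart, which picks an element with probability inversely proportional to its cost, is due to Pitt~\cite{pitt85}.

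Erlebach and Hoffmann~\cite{erlebach14} showed that a cheapest sufficient query set for the MST problem can be computed in polynomial time with edge uncertainty, while this is NP-hard with vertex uncertainty.
For edge uncertainty, the optimal randomized ratio $3/2$ is attained on cacti~\cite{mathwieser24}, and Ghasemi Nezhad~\cite{ghasemi26} recently extended this, for uniform costs, to blocks with at most two uncertain non-tree edges.
We borrow the lower and upper limit trees from~\cite{megow17}; they were used for vertex uncertainty in~\cite{mathwieser24}.

Bampis {\em et al.}~\cite{bampis21} orient graphs whose vertex weights follow known distributions, by querying the vertices that are likely to be needed and then a vertex cover of the rest.
The proof of our Lemma~\ref{lemma:feasible} makes a similar case distinction.
In our setting no distribution is given, and probabilities enter only through the minimax theorem.

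\paragraph{\bf Organization of the paper}
Section~\ref{sec:problem} defines the problem and collects some facts on comparing edges.
Section~\ref{sec:warmup} recalls the lower bounds and constructs witness sets of size four, and Section~\ref{sec:reduce} shows how to make them smaller.
The randomized algorithm is in Section~\ref{sec:rand}, and bipartite graphs are treated in Section~\ref{sec:bipartite}.

\section{Spanning Trees with Vertex Uncertainty}
\label{sec:problem}

An instance consists of a connected simple graph $G = (V,E)$ and, for each vertex $v$, an area $A_v \subseteq \reals^m$ and a query cost $w_v > 0$.
The actual location of $v$ is a point $P_v \in A_v$.
Each area is either a single point, in which case $v$ is {\bf trivial}, or a bounded open set.
We write $w(Q) = \sum_{v \in Q} w_v$.
We assume the following throughout.

\begin{hypothesis}
\label{hyp:general}
If $v$ is non-trivial and $P_v$ is in the closure of the area of a neighbor of $v$, then for every vertex $u \neq v$ we have that $P_v \neq P_u$ and $P_v$ is not on the boundary of $A_u$.
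\end{hypothesis}

The hypothesis is vacuous when adjacent vertices have disjoint areas.
This includes every instance in which no uncertain edge can attain the infimum of its lengths, as is required for edge uncertainty in~\cite{erlebach08,mathwieser24}.
For overlapping areas, the hypothesis only excludes exact coincidences.

A {\bf state} is a set $S \subseteq V$ that contains all trivial vertices; it represents the vertices whose locations are known.
A {\bf placement for $S$} puts each $v \in S$ at $P_v$ and each other vertex $v$ somewhere in $A_v$, and thus gives each edge a Euclidean length.
We let $L^S_e$ and $U^S_e$ be the infimum and the supremum of the length of $e$ over these placements.
We identify an edge with the set of its two ends, so $e \setminus S$ is the set of its unknown ends.
An edge $e$ is {\bf blank} in $S$ if $e \cap S = \emptyset$, and it is {\bf touched} by a set $Q$ if $e \cap Q \neq \emptyset$.

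We will also work with connected minors of $G$.
An edge of a minor keeps its original ends in $V$, and therefore its length; the minor only determines which sets of edges are spanning trees.
A state $S$ {\bf certifies} a spanning tree $T$ of a minor $H$ if $T$ is an MST of $H$ in every placement for $S$, and it {\bf solves} $H$ if it certifies some tree.
The state $V$ solves $H$, and so does every superset of a state that solves $H$.
We denote by $\opt(S)$ the minimum of $w(Q)$ over all $Q \subseteq V \setminus S$ such that $S \cup Q$ solves $G$.

For a spanning tree $T$, each edge $f \notin T$ has a fundamental cycle, which we call its $T$-cycle, and each edge $e \in T$ has a fundamental cut, its $T$-cut.
We call $(e,f)$ an {\bf exchange pair} of $T$ if $e \in T$, $f \notin T$ and $e$ is on the $T$-cycle of $f$, or equivalently $f$ is in the $T$-cut of $e$.
We repeatedly use that a cycle and a cut cannot have exactly one edge in common.

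\begin{definition}
We write $e \preceq_S f$ if $e$ is no longer than $f$ in every placement for $S$.
\end{definition}

The next two facts follow directly from the definition and the usual optimality criterion for spanning trees.

\begin{fact}
\label{fact:certify}
A state $S$ certifies $T$ if and only if $e \preceq_S f$ for every exchange pair $(e,f)$ of $T$.
\end{fact}

\begin{fact}
\label{fact:order}
Let $S \subseteq S'$ be states.
The relation $\preceq_S$ is transitive, and $e \preceq_S f$ implies $e \preceq_{S'} f$, $L^S_e \leq L^S_f$ and $U^S_e \leq U^S_f$.
Edges that are not touched by $S' \setminus S$ have the same values of $L$ and $U$ in both states, and $\preceq_S$ and $\preceq_{S'}$ agree on them.
\end{fact}

Note that $e \preceq_S f$ is weaker than $U^S_e \leq L^S_f$.
Consider a triangle with trivial vertices $b = (0,0)$ and $c = (1,0)$, and a vertex $a$ in the open unit disk around $(-3,0)$.
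The lengths of $ab$ and $ac$ range over $(2,4)$ and $(3,5)$, yet $ab$ is always the shorter one, and no query is needed.
Hence we cannot simply replace each edge by its range of lengths and apply the lemmas known for edge uncertainty.
We prove what we need from the following property, which is the only place where we use geometry.

\begin{lemma}
\label{lemma:strict}
Let $S \subseteq S'$ be states, and suppose that $S' \setminus S$ touches $g$ but not $e$.
If $e \preceq_{S'} g$, then $U^S_e < U^S_g$.
If $g \preceq_{S'} e$, then $L^S_g < L^S_e$.
\end{lemma}

\begin{proof}
Let $g = uv$ with $v \in S' \setminus S$, and let $\varepsilon > 0$ be such that $A_v$ contains the closed ball of radius $\varepsilon$ around $P_v$.
If we take a placement for $S'$ and move $v$ within this ball, we obtain a placement for $S$.
Moving $v$ away from $u$ shows that $U^S_g \geq U^{S'}_g + \varepsilon$.
So $e \preceq_{S'} g$ gives $U^S_e = U^{S'}_e \leq U^{S'}_g < U^S_g$.

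Now let $g \preceq_{S'} e$, so that $L^S_g \leq L^{S'}_g \leq L^{S'}_e = L^S_e$.
If $L^{S'}_g > 0$, then moving $v$ towards $u$ by $\min\{\varepsilon, L^{S'}_g\}$ shows that the first inequality is strict.
If $L^{S'}_g = 0 < L^{S'}_e$, then the second one is.
It remains to exclude $L^{S'}_g = L^{S'}_e = 0$.

In that case $P_v$ is in the closure of $A_u$, so Hypothesis~\ref{hyp:general} applies to $v$.
Since $P_u \neq P_v$ we have $u \notin S'$, and since $P_v$ is not on the boundary of $A_u$ we have $P_v \in A_u$.
Take a sequence of placements for $S'$ in which the length of $e$ tends to $0$.
Then $u$ must be an end of $e$, as otherwise we could keep $u$ at a fixed point other than $P_v$ and contradict $g \preceq_{S'} e$.
Write $e = ua$, where $a \neq v$ because $e$ is not touched.
The length of $g$ also tends to $0$, so the locations of both $u$ and $a$ tend to $P_v$.
As before, the hypothesis gives $a \notin S'$ and $P_v \in A_a$.
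But then we can place $u$ and $a$ at a common point of the open set $A_u \cap A_a$ other than $P_v$, which makes $e$ shorter than $g$, a contradiction.
\qed
\end{proof}

\section{Warm-Up: Lower Bounds and a Deterministic Algorithm}
\label{sec:warmup}

We start with the known lower bounds.
We include a version of their construction, to make clear that they hold under our definitions and for a bipartite graph.

\begin{lemma}[\cite{erlebach08,mathwieser24}]
\label{lemma:lower}
No deterministic algorithm has query-competitive ratio below $4$, and no randomized algorithm has ratio below $5/2$, even for a $4$-cycle in the plane with disjoint areas and uniform query costs.
\end{lemma}

\begin{proof}
Take the cycle with edges $ab$, $bd$, $dc$ and $ca$.
Each area is an open axis-parallel rectangle of height $0.02$, centered at height $0$ for $a$ and $b$, and at height $4$ for $c$ and $d$.
Its horizontal range is given below, together with the horizontal coordinates of two points on its center line.
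\begin{center}
\begin{tabular}{l|cccc}
 & $a$ & $b$ & $c$ & $d$ \\ \hline
range & $(-1,0)$ & $(10,11)$ & $(-1,0)$ & $(11.5,12.5)$ \\
ordinary point & $-0.9$ & $10.9$ & $-0.1$ & $11.6$ \\
special point & $-0.1$ & $10.1$ & $-0.9$ & $12.4$
\end{tabular}
\end{center}
The edges $ca$ and $bd$ are always shorter than $5$, so the task is to compare $ab$ with $cd$.
Let one vertex $v$ be at its special point and the others at their ordinary points.
If $v \in \{a,b\}$, then querying $v$ shows that $ab$ is shorter than $11.2$, while $cd$ is always longer than $11.5$.
If $v \in \{c,d\}$, then it shows that $cd$ is longer than $12.4$, while $ab$ is always shorter than $12.1$.
So one query suffices.
Until $v$ is queried, however, it is possible that all vertices are at their ordinary points, in which case $ab$ has length $11.8$ and $cd$ has length $11.7$.
Thus every algorithm must find $v$.
A deterministic one needs four queries for some choice of $v$, and any algorithm needs $(1+2+3+4)/4$ queries in expectation if $v$ is uniformly random.
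\qed
\end{proof}

Our upper bounds are based on the following notion~\cite{bruce05}.

\begin{definition}
A set $W \subseteq V \setminus S$ is a {\bf witness set} for $H$ in state $S$ if it intersects every state $S' \supseteq S$ that solves $H$.
\end{definition}

A witness set is never empty, and none exists if $S$ solves $H$.
Algorithm~\ref{alg:local} turns small witness sets into a competitive strategy.
It is the local ratio algorithm of~\cite{halldorsson21}, applied to sets instead of pairs.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{a minor $H$ and a state $S$}
$r_v \leftarrow w_v$ for every $v \notin S$\;
\While{$S$ does not solve $H$}{
 \KwLet $W$ be a witness set for $H$ in state $S$, and $\varepsilon = \min_{v \in W} r_v$\;
 \ForEach{$v \in W$}{
  $r_v \leftarrow r_v - \varepsilon$\;
  \lIf{$r_v = 0$}{query $v$, add $v$ to $S$}
 }
}
\Return a certified spanning tree of $H$\;
\vspace{0.2cm}
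\caption{\label{alg:local} The local ratio algorithm.}
\end{algorithm}

\begin{lemma}
\label{lemma:local}
Suppose that Algorithm~\ref{alg:local} starts in state $S$ and only uses witness sets of size at most $\rho$.
If $S \cup Q$ solves $H$, then the algorithm pays at most $\rho \cdot w(Q)$.
\end{lemma}

\begin{proof}
Let $S_i$, $W_i$ and $\varepsilon_i$ be the values at the start of iteration $i$.
We have $\sum_{i : v \in W_i} \varepsilon_i \leq w_v$ for every $v$, with equality if $v$ is queried, so the algorithm pays at most $\rho \sum_i \varepsilon_i$.
Since $S_i \cup Q$ solves $H$, each $W_i$ intersects $Q$, and therefore $\sum_i \varepsilon_i \leq w(Q)$.
\qed
\end{proof}

To find witness sets, we need to break ties with some care.
Number the edges of $G$ once and for all.
Write $e \lhd_S f$ if $e \preceq_S f$ and, in addition, either $f \not\preceq_S e$ or $e$ has a smaller number than $f$.
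This is a strict partial order.
By Fact~\ref{fact:order}, we can extend it to a total order $<^S_L$ in which $L^S$ is non-decreasing, and to a total order $<^S_U$ in which $U^S$ is non-decreasing.
The {\bf lower limit tree} $T_L(H,S)$ and the {\bf upper limit tree} $T_U(H,S)$ are the trees that Kruskal's algorithm builds in $H$ from these two orders.
In particular, each edge of $T_L(H,S)$ is the $<^S_L$-first edge of its cut, and each edge outside $T_U(H,S)$ is the $<^S_U$-last edge of its cycle.

For each state $S'$ that solves $H$, fix a tree $T(H,S')$ that has the smallest sum of edge numbers among the trees certified by $S'$.
Every exchange pair $(e,f)$ of this tree satisfies $e \lhd_{S'} f$.
Indeed, $e \preceq_{S'} f$ by Fact~\ref{fact:certify}, and if also $f \preceq_{S'} e$, then replacing $e$ by $f$ gives another certified tree, so $e$ has the smaller number.

The next lemma, which adapts the preprocessing argument of~\cite{megow17}, says that the limit trees decide the fate of every edge that is left alone.

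\begin{lemma}
\label{lemma:forcing}
Let $S \subseteq S'$ be states such that $S'$ solves $H$, and let $e$ be an edge of $H$ that is not touched by $S' \setminus S$.
\begin{enumerate}
 \item[(i)] If $e \in T_L(H,S)$, then $e \in T(H,S')$.
 \item[(ii)] If $e \notin T_U(H,S)$, then $e \notin T(H,S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T = T(H,S')$.
For (i), suppose that $e \notin T$.
The $T$-cycle of $e$ meets the $T_L(H,S)$-cut of $e$ in another edge $g$, so $g \lhd_{S'} e$ and $e <^S_L g$.
If $g$ is touched by $S' \setminus S$, then $L^S_g < L^S_e$ by Lemma~\ref{lemma:strict}.
If it is not, then $g \lhd_S e$ by Fact~\ref{fact:order}.
In both cases $g <^S_L e$, a contradiction.

For (ii), suppose that $e \in T$.
The $T$-cut of $e$ meets the $T_U(H,S)$-cycle of $e$ in another edge $g$, so $e \lhd_{S'} g$ and $g <^S_U e$.
If $g$ is touched, then $U^S_e < U^S_g$, and otherwise $e \lhd_S g$.
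In both cases $e <^S_U g$, a contradiction.
\qed
\end{proof}

We say that $S$ is {\bf stable} for $H$, with tree $B$, if $T_L(H,S) = T_U(H,S) = B$.
In that case, a {\bf conflict} is an exchange pair $(e,f)$ of $B$ with $e \not\preceq_S f$, and an edge is {\bf active} if it belongs to some conflict.
Not every conflict yields a witness set, because querying other edges may reroute the cycle of $f$.
However, every active edge has one conflict that does.

\begin{lemma}
\label{lemma:witness}
Let $S$ be a state and $H$ a connected minor of $G$.
\begin{enumerate}
 \item[(i)] If $e \in T_L(H,S) \setminus T_U(H,S)$, then $e \setminus S$ is a witness set.
 \item[(ii)] If $S$ is stable with tree $B$, the edge $e \in B$ is active, and $f$ is the $<^S_L$-first edge in conflict with $e$, then $(e \cup f) \setminus S$ is a witness set.
 \item[(iii)] If $S$ is stable with tree $B$, the edge $f \notin B$ is active, and $e$ is the $<^S_U$-last edge in conflict with $f$, then $(e \cup f) \setminus S$ is a witness set.
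\end{enumerate}
\end{lemma}

\begin{proof}
Let $S' \supseteq S$ solve $H$, and let $T = T(H,S')$.
Part (i) holds because, by Lemma~\ref{lemma:forcing}, an untouched $e$ would be both in $T$ and outside $T$.
For the other parts, suppose that $S' \setminus S$ touches neither $e$ nor $f$.
Then $e \in T$ and $f \notin T$ by Lemma~\ref{lemma:forcing}, and $e \not\preceq_{S'} f$ by Fact~\ref{fact:order}.

For (ii), the $T$-cycle of $f$ meets the $B$-cut of $e$ in an edge $g \neq f$.
We have $g \in T$ and $g \preceq_{S'} f$, so $g \neq e$, and thus $g \notin B$.
By Lemma~\ref{lemma:forcing}(ii) the edge $g$ is touched, and Lemma~\ref{lemma:strict} gives $g <^S_L f$.
By the choice of $f$, the exchange pair $(e,g)$ of $B$ is not a conflict.
Hence $e \preceq_{S'} g \preceq_{S'} f$, a contradiction.

For (iii), the $B$-cycle of $f$ meets the $T$-cut of $e$ in an edge $g \neq e$.
We have $g \notin T$ and $e \preceq_{S'} g$, so $g \neq f$, and thus $g \in B$.
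By Lemma~\ref{lemma:forcing}(i) the edge $g$ is touched, and Lemma~\ref{lemma:strict} gives $e <^S_U g$.
By the choice of $e$, the exchange pair $(g,f)$ of $B$ is not a conflict.
Again $e \preceq_{S'} g \preceq_{S'} f$, a contradiction.
\qed
\end{proof}

If $S$ is stable and has no conflict, then it certifies $B$ by Fact~\ref{fact:certify}.
In every other state, Lemma~\ref{lemma:witness} provides a witness set of size at most $4$.
So we can recognize when $H$ is solved, and Lemma~\ref{lemma:local} recovers the deterministic bound of~\cite{erlebach08}, for arbitrary query costs.

\begin{theorem}
Algorithm~\ref{alg:local}, applied to $G$ with the witness sets of Lemma~\ref{lemma:witness}, is $4$-query-competitive.
\end{theorem}

\section{Reducing the Size of the Witness Sets}
\label{sec:reduce}

A witness set in Lemma~\ref{lemma:witness} has size $4$ only if both of its edges are blank.
We would like to eliminate such sets for good.
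The difficulty is that the tree changes as we make queries, which creates conflicts that we cannot foresee.
We show that it is nevertheless enough to deal with the active edges of the current tree.

Let $S$ be stable for $G$ with tree $B$.
Let $C$ be the set of inactive edges in $B$, and $D$ the set of inactive edges outside $B$.
The {\bf core} of $S$ is the minor $H$ obtained from $G$ by contracting $C$ and deleting $D$.
Its edges are the active edges, and $B \setminus C$ is one of its spanning trees.
Each fundamental cycle of this tree is part of a $B$-cycle, so $T_U(H,S) = B \setminus C$.

\begin{lemma}
\label{lemma:core}
A state $S' \supseteq S$ solves $G$ if and only if it solves the core $H$ of $S$.
If it certifies $T$ in $H$, then it certifies $T \cup C$ in $G$.
\end{lemma}

\begin{proof}
We claim that for every spanning tree $T$ of $G$ there is a spanning tree $T^*$ that contains $C$, avoids $D$, and is no longer than $T$ in every placement for $S$.
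If some $e \in C$ is not in $T$, then its $T$-cycle meets its $B$-cut in an edge $g \in T \setminus B$.
Since $e$ is inactive we have $e \preceq_S g$, and we replace $g$ by $e$.
If some $f \in D$ is in $T$, then its $T$-cut meets its $B$-cycle in an edge $g \in B \setminus T$.
Since $f$ is inactive we have $g \preceq_S f$, and we replace $f$ by $g$.
Each replacement increases $|T \cap B|$, so the process ends, and the claim follows.

The spanning trees of $G$ that contain $C$ and avoid $D$ are exactly the spanning trees of $H$ with $C$ added.
By the claim, in every placement for $S$, adding $C$ to an MST of $H$ gives an MST of $G$.
This proves the second statement and one direction of the first.
Conversely, if $S'$ certifies $T$ in $G$, then it certifies $T^*$ as well, and hence it certifies $T^* \setminus C$ in $H$.
\qed
\end{proof}

\begin{lemma}
\label{lemma:small}
Let $S$ be stable for $G$ with tree $B$ and core $H$, and let $S' \supseteq S$ be a state that does not solve $H$.
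\begin{enumerate}
 \item[(i)] If no edge of $B \setminus C$ is blank in $S'$, then we can find a witness set of size at most $3$ for $H$ in state $S'$.
 \item[(ii)] If no edge of $H$ is blank in $S'$, then we can find one of size at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S'$ is not stable for $H$, then Lemma~\ref{lemma:witness}(i) gives a witness set of size at most $2$.
Otherwise $S'$ is stable with some tree $B'$ and has a conflict, so Lemma~\ref{lemma:witness}(ii) gives a witness set $(e \cup f) \setminus S'$ with $e \in B'$.
Under the assumption of (ii), its size is at most $2$.
Under the assumption of (i), its size is at most $3$ unless $e$ is blank in $S'$.

So suppose that $e$ is blank in $S'$.
Then $e \notin B \setminus C = T_U(H,S)$, while $e \in B' = T_L(H,S')$.
We claim that the two ends of $e$ form a witness set.
Otherwise some state $S'' \supseteq S'$ solves $H$ and contains no end of $e$.
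Lemma~\ref{lemma:forcing}(i), applied to $S' \subseteq S''$, gives $e \in T(H,S'')$.
Lemma~\ref{lemma:forcing}(ii), applied to $S \subseteq S''$, gives $e \notin T(H,S'')$, a contradiction.
\qed
\end{proof}

\section{A Randomized Algorithm for Arbitrary Graphs}
\label{sec:rand}

Consider a state $S$ that is stable for $G$ with tree $B$.
Let $F$ be the set of edges of $B$ that are active and blank.
For each $e \in F$, Lemma~\ref{lemma:witness}(ii) gives a witness set $W_e$ that consists of the two ends of $e$ and at most two other vertices.
We aim at ratio $R$, and we have two kinds of options.
We can query a single vertex and continue from the new state.
Or we can query a vertex cover of $F$ and finish with Algorithm~\ref{alg:local} on the core, which by Lemma~\ref{lemma:small}(i) has ratio $\rho = 3$.
We keep $\rho$ as a parameter, because we use $\rho = 2$ in the next section.

Let $z_v$ be the probability that we take the first option with vertex $v$, let $\lambda$ be the probability that we take the second option, and let $x_v$ be the probability that we take the second option with a cover that contains $v$.
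Here and below, $v$ ranges over $V \setminus S$.
A {\bf move} is a non-negative vector $(\lambda, z, x)$ such that
\begin{equation}
\label{eq:move}
 \lambda + \sum_v z_v = 1, \qquad x_v \leq \lambda \ \text{ for all } v, \qquad x_a + x_b \geq \lambda \ \text{ for all } ab \in F.
\end{equation}
Since $F$ is a forest, every move can be carried out, by the standard threshold rounding for bipartite graphs.
Color the vertices red and blue so that each edge of $F$ has one end of each color, and draw $\theta$ uniformly from $[0,\lambda]$.
Let $K_\theta$ consist of the red vertices with $x_v > \theta$ and the blue vertices with $x_v \geq \lambda - \theta$.
This is a vertex cover of $F$, and it contains $v$ with probability $x_v / \lambda$.

The {\bf price} of a move, and its {\bf gain} at a vertex $v$, are
\begin{displaymath}
 \pi = \sum_v w_v (z_v + x_v) \qquad \text{and} \qquad g_v = w_v \bigl( R z_v + (R - \rho) \lambda + \rho x_v \bigr).
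\end{displaymath}
The price is the expected cost of the queries in the move.
The gain is the expected amount that we save, out of the allowance $R w_v$, on future queries if $v$ is in the optimum query set: we save all of it if $v$ is queried now, and $(R-\rho) w_v$ if we switch to Algorithm~\ref{alg:local} without querying $v$.
We want the gains on the optimum query set to cover the price.
All we know about that set is that it intersects each $W_e$.
Thus we call a move {\bf safe} if there are numbers $y_e \geq 0$, for $e \in F$, such that
\begin{equation}
\label{eq:safe}
 \sum_{e \in F \,:\, v \in W_e} y_e \leq g_v \ \text{ for all } v, \qquad \text{and} \qquad \sum_{e \in F} y_e \geq \pi.
\end{equation}
Conditions~\eqref{eq:move} and~\eqref{eq:safe} are linear in $(\lambda, z, x, y)$, so a safe move can be found by linear programming if there is one.

\begin{lemma}
\label{lemma:feasible}
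If $R > \rho \geq 2$ and $(R-2)(2R-\rho) \geq 2R$, then there is a safe move.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of vectors $p \in [0,1]^{V \setminus S}$ with $\sum_{v \in W_e} p_v \geq 1$ for every $e \in F$.
One may think of $p_v$ as the probability that $v$ is in the optimum query set.
We define the payoff of a move against $p$ as
\begin{equation}
\label{eq:payoff}
 \sum_v p_v g_v - \pi = \sum_v w_v z_v (R p_v - 1) + \sum_v w_v \bigl( \lambda (R-\rho) p_v - x_v (1 - \rho p_v) \bigr).
\end{equation}
We first show that for each $p \in \Pi$ some move has non-negative payoff.
We consider two cases.
\begin{enumerate}
 \item If $p_v \geq 1/R$ for some $v$, then we set $z_v = 1$ and all other variables to $0$.
 The payoff is $w_v(Rp_v - 1) \geq 0$.

 \item Otherwise, we set $\lambda = 1$, $z = 0$ and $x_v = h(p_v)$, where
 \begin{displaymath}
  h(t) = \frac{(R-\rho)\,t}{1 - \rho t}.
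 \end{displaymath}
 Every term in~\eqref{eq:payoff} is then $0$, and we only have to check that this is a move.
 On $[0, 1/R]$ the function $h$ is increasing and convex, with $h(0) = 0$ and $h(1/R) = 1$, so $0 \leq x_v \leq 1$.
 Let $e = ab \in F$.
 Since $W_e$ has at most two vertices besides $a$ and $b$, we have $p_a + p_b \geq 1 - 2/R$.
 Therefore
 \begin{displaymath}
  x_a + x_b \geq 2\, h\!\left( \frac{p_a + p_b}{2} \right) \geq 2\, h\!\left( \frac{R-2}{2R} \right) = \frac{2(R-\rho)(R-2)}{2R - \rho(R-2)} \geq 1,
 \end{displaymath}
 where the denominator is positive because $(R-2)/(2R) < 1/R < 1/\rho$, and the last inequality is a rearrangement of $(R-2)(2R-\rho) \geq 2R$.
\end{enumerate}

The moves and the vectors in $\Pi$ form non-empty polytopes, and the payoff is affine in each of the two arguments.
By the minimax theorem, a single move has non-negative payoff against every $p \in \Pi$.
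For this move, the minimum of $\sum_v p_v g_v$ over $\Pi$ is at least $\pi$.
Since $g \geq 0$, the minimum does not change if we drop the constraints $p_v \leq 1$.
An optimum solution $y$ to the dual of the resulting linear program satisfies~\eqref{eq:safe}.
\qed
\end{proof}

The algorithm makes a safe move whenever the state is stable.
In any other state there is a witness set of size at most $2$, and we query one of its vertices as in~\cite{pitt85}.
The details are given in Algorithm~\ref{alg:rand}.

\begin{algorithm}[!ht]
\SetAlgoNoEnd
\KwIn{$(G, A, w)$ and parameters $\rho$, $R$}
$S \leftarrow$ the set of trivial vertices\;
\While{true}{
 \eIf{$S$ is not stable for $G$}{
  \KwLet $e \in T_L(G,S) \setminus T_U(G,S)$\;
  pick $v \in e \setminus S$ with probability proportional to $1/w_v$\;
  query $v$, add $v$ to $S$\;
 }{
  \KwLet $H$ be the core of $S$, and $C$ the set of contracted edges\;
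  \KwLet $F$ be the set of active blank edges of $T_L(G,S)$\nllabel{line:F}\;
  compute a safe move $(\lambda, z, x)$\;
  pick each vertex $v$ with probability $z_v$, and no vertex with probability $\lambda$\;
  \eIf{a vertex $v$ was picked}{
   query $v$, add $v$ to $S$\;
  }{
   draw $\theta$ uniformly from $[0,\lambda]$, query $K_\theta$, add $K_\theta$ to $S$\;
   run Algorithm~\ref{alg:local} on $(H,S)$ with the witness sets of Lemma~\ref{lemma:small}, obtaining a tree $T$\;
   \Return $T \cup C$\;
  }
 }
}
\vspace{0.2cm}
\caption{\label{alg:rand} Randomized algorithm for the MST problem with vertex uncertainty.}
\end{algorithm}

\begin{theorem}
\label{teo:main}
With $\rho = 3$ and $R = (9+\sqrt{33})/4$, Algorithm~\ref{alg:rand} returns a minimum spanning tree and is $R$-query-competitive, for every graph and arbitrary query costs.
\end{theorem}

\begin{proof}
This $R$ is the larger root of $2R^2 - 9R + 6 = 0$, so $R > 3$ and $(R-2)(2R-3) = 2R$.
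Hence a safe move always exists, by Lemma~\ref{lemma:feasible}.
Each iteration either queries a new vertex or is the last one, and the returned tree is certified by Lemma~\ref{lemma:core}.

Fix the actual locations.
We prove, by induction on $|V \setminus S|$, that the expected cost paid from the start of an iteration in state $S$ is at most $R \cdot \opt(S)$.
If $S = V$, nothing is paid.
Otherwise, let $Q \subseteq V \setminus S$ be such that $S \cup Q$ solves $G$ and $w(Q) = \opt(S)$.
If the algorithm queries a single vertex $v$, then by induction it pays at most
\begin{equation}
\label{eq:single}
 w_v + R \cdot w(Q \setminus \{v\})
\end{equation}
in expectation, including that query.
We consider two cases.

\begin{enumerate}
 \item Suppose that $S$ is not stable.
 Let $W = e \setminus S$ and $Z = \sum_{v \in W} 1/w_v$, so $v \in W$ is picked with probability $1/(Z w_v)$.
 By Lemma~\ref{lemma:witness}(i), $W$ intersects $Q$.
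 Averaging~\eqref{eq:single}, the expected cost is at most
 \begin{displaymath}
  R \cdot w(Q) + \frac{|W| - R \cdot |W \cap Q|}{Z} \leq R \cdot w(Q) + \frac{2 - R}{Z} \leq R \cdot w(Q).
 \end{displaymath}

 \item Suppose that $S$ is stable.
 If the algorithm queries $K_\theta$, then no edge of $F$ is blank from that point on, so by Lemma~\ref{lemma:small}(i) all witness sets used afterwards have size at most $\rho$.
 By Lemma~\ref{lemma:core}, the state $S \cup K_\theta \cup Q$ solves $H$.
 Thus, by Lemma~\ref{lemma:local}, this option costs at most $w(K_\theta) + \rho \cdot w(Q \setminus K_\theta)$.
 Together with~\eqref{eq:single}, the expected cost is at most
 \begin{align*}
  & \sum_v z_v \bigl( w_v + R \cdot w(Q \setminus \{v\}) \bigr) + \sum_v w_v x_v + \rho \sum_{v \in Q} w_v (\lambda - x_v) \\
  & \qquad = \pi + \sum_{v \in Q} w_v \bigl( R (1 - \lambda - z_v) + \rho (\lambda - x_v) \bigr)
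  = R \cdot w(Q) + \pi - \sum_{v \in Q} g_v.
 \end{align*}
 Each $W_e$ is a witness set and therefore intersects $Q$, so~\eqref{eq:safe} gives
 \begin{displaymath}
  \sum_{v \in Q} g_v \geq \sum_{e \in F} |W_e \cap Q| \cdot y_e \geq \sum_{e \in F} y_e \geq \pi.
 \end{displaymath}
\end{enumerate}
In both cases the expected cost is at most $R \cdot w(Q)$.
\qed
\end{proof}

Together with Lemma~\ref{lemma:lower}, this shows that randomized algorithms are strictly better than deterministic ones for the MST problem with vertex uncertainty.

The algorithm accesses the areas only to compare the values $L^S_e$, to compare the values $U^S_e$, and to decide whether $e \preceq_S f$; each of these tests involves at most four areas.
Apart from that, it performs $\mathrm{O}(|V|)$ iterations, each of which builds two spanning trees and solves at most one linear program of polynomial size.
To keep the coefficients rational we may round $R$ up, say to $3.687$, since Lemma~\ref{lemma:feasible} and the proof above remain valid.

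We also note that safe moves cannot give a smaller ratio without using more information on the instance.
Suppose that $R > \rho \geq 2$ and $(R-2)(2R-\rho) < 2R$, which for $\rho \leq 3$ implies $R < 4$.
Let $F = \{ab\}$ and $W_{ab} = V \setminus S = \{a,b,c,d\}$, with $w_a = w_b = 1$ and $w_c = w_d = \eta$.
Take $p_a = p_b = 1/2 - 1/R + \eta$ and $p_c = p_d = 1/R - \eta$.
For small $\eta > 0$ all entries are below $1/R$, so the first sum in~\eqref{eq:payoff} is negative unless $\lambda = 1$.
The second sum is at most $\lambda \bigl( (2R-\rho) p_a - 1 + \mathrm{O}(\eta) \bigr)$, which is negative unless $\lambda = 0$.
Thus every move has negative payoff against $p$, whereas~\eqref{eq:safe} would make the payoff non-negative.
This is a limit of the method, and not a lower bound for the problem.

\section{An Improved Ratio for Bipartite Graphs}
\label{sec:bipartite}

The only properties of $F$ that we used to define and carry out a safe move are that it is a bipartite graph of blank edges, and that each of its edges is contained in a witness set of size at most $4$.
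If $G$ itself is bipartite, then we can include the active edges outside the tree as well, and the remaining witness sets become even smaller.

\begin{theorem}
If $G$ is bipartite and Line~\ref{line:F} of Algorithm~\ref{alg:rand} takes $F$ to be the set of all active blank edges, then with $\rho = 2$ and $R = 2 + \sqrt{2}$ the algorithm is $R$-query-competitive for arbitrary query costs.
\end{theorem}

\begin{proof}
For an edge of $F$ in the tree we take its witness set from Lemma~\ref{lemma:witness}(ii), and for an edge outside the tree we take it from Lemma~\ref{lemma:witness}(iii).
We have $R > 2$ and $(R-2)(2R-2) = 2R$, so Lemma~\ref{lemma:feasible} provides a safe move.
We define $K_\theta$ using the two sides of $G$ as colors.
Once $K_\theta$ is queried, no edge of the core is blank, so by Lemma~\ref{lemma:small}(ii) all later witness sets have size at most $2$.
The induction in the proof of Theorem~\ref{teo:main} now applies with these values of $\rho$ and $R$.
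\qed
\end{proof}

It remains open whether the lower bound of $5/2$ can be attained, for general or for bipartite graphs.

\end{document}
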